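\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\scrA}{\mathscr A}
\newcommand{\scrK}{\mathscr K}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Br}{Br}
\newcommand{\Brtr}{\Br_{\mathrm{tr}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
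\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title[Brauer groups and abelian division fields]{A short proof of the equivalence of uniform bounds\\ for Brauer groups and abelian division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the surfaces whose geometric N\'eron--Severi lattice is that of a product of isogenous non-CM elliptic curves, or of its Kummer surface. V\'arilly-Alvarado and Viray showed that bounding the odd part of their transcendental Brauer groups uniformly is equivalent to bounding uniformly the odd levels of abelian division fields of non-CM elliptic curves. We give a short proof over every field of characteristic $0$. We read an equation for the K3 surface from its lattice, pass to the square of an elliptic curve by corestriction, and finish with one lemma on $2\times2$ matrices. The argument also covers the prime $2$.
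\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a K3 surface, or a torsor under an abelian surface, over a field $k$ of characteristic $0$, and let $\ov S$ be its base change to an algebraic closure $\ov k$. The Brauer group of $S$ has subgroups
\[
\Br_0S:=\operatorname{im}(\Br k\to\Br S)\ \subseteq\ \Br_1S:=\ker(\Br S\to\Br\ov S).
\]
Skorobogatov and Zarhin proved that $\Br S/\Br_1S$ is finite when $k$ is finitely generated~\cite{SZ08}. V\'arilly-Alvarado and Viray asked whether, over number fields, its order is bounded in terms of $[k:\Q]$ and the lattice $\NS\ov S$~\cite[Question~1.1]{VAV17}. They studied this question for two families, indexed by a positive integer $d$.
\begin{itemize}
\item The family $\scrA_d^N$ consists of the torsors $Y$ of period dividing $N$ under abelian surfaces such that
\[
\NS\ov Y\cong\begin{pmatrix}0&1&1\\1&0&d\\1&d&0\end{pmatrix}.
\]
\item The family $\scrK_d$ consists of the K3 surfaces $X$ such that $\NS\ov X\cong\Lambda_d$. Here $\Lambda_d$ is the geometric N\'eron--Severi lattice of $\Kum(E\times E/C)$, where $E$ is a non-CM elliptic curve and $C$ is a cyclic subgroup of order $d$.
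\end{itemize}
Both isomorphisms are isometries of abstract lattices. Our purpose is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.3]{VAV17}, \cite{VAV20}}]\label{thm:main}
Fix a field $F$ of characteristic $0$ and a positive integer $d$. Each of the following statements implies the other two.
\begin{enumerate}
\item[\textbf{(K3)}] For each $r\geq1$ there is a constant $B(r,d)$ such that, whenever $[k:F]\leq r$ and $X/k\in\scrK_d$,
\[
\#(\Br X/\Br_0X)_{\mathrm{odd}}\leq B(r,d).
\]
\item[\textbf{(Ab)}] For each $r\geq1$ there is a constant $B'(r,d)$ such that, whenever $[k:F]\leq r$ and $Y/k\in\scrA_d^2$,
\[
\#(\Br Y/\Br_1Y)_{\mathrm{odd}}\leq B'(r,d).
\]
\item[\textbf{(EC)}] For each $r\geq1$ there is a constant $B''(r,d)$ such that, whenever $[k:F]\leq r$ and $E/k$ is a non-CM elliptic curve with a $k$-rational cyclic subgroup of order $d$,
\[
k(E_n)/k\text{ abelian}\ \Longrightarrow\ n_{\mathrm{odd}}\leq B''(r,d).
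\]
\end{enumerate}
\end{theorem}

Over an extension of bounded degree, every surface in these families becomes $E\times E/C$ or its Kummer surface (Theorem~\ref{thm:classification}). Theorem~\ref{thm:main} then comes down to the following comparison.

\begin{theorem}\label{thm:comparison}
Let $E$ be a non-CM elliptic curve over a field $k$ of characteristic $0$, let $C\subset E$ be a $k$-rational cyclic subgroup of order $d$, and let $S$ be $E\times E/C$ or $\Kum(E\times E/C)$. Let $m$ and $n$ be positive integers.
\begin{enumerate}
\item If $\Br S/\Br_1S$ has an element of order $n$, then $k(E_{n'})/k$ is abelian for some divisor $n'$ of $n$ with $n\leq4dn'$.
\item If $k(E_n)/k$ is abelian and $m$ kills the $n$-torsion of $\Br S/\Br_1S$, then $n$ divides $(2dm)^2$.
\end{enumerate}
\end{theorem}

Since $n$ need not be odd here, Theorem~\ref{thm:main} also holds with the subscripts ``odd'' deleted; see Remarks~\ref{rmk:variants}.

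\subsection{Relation to earlier work}

\subsubsection{The original proof}
The only earlier proof of Theorem~\ref{thm:main} that we know is in~\cite{VAV17}, as corrected in~\cite{VAV20}. We keep its plan, which is to identify the surface over a bounded extension and then compare Brauer classes with division fields. We use none of its lemmas, and we simplify it in three places.

First, the classification in~\cite[\S2]{VAV17} uses Nikulin's theorem on sixteen disjoint curves, class field theory, a Humbert surface, twists, and the finite subgroups of $\GL_2(\mathbb R)$. We instead obtain the two elliptic curves as kernels in the abelian case, and from an equation $z^2=f(x)g(y)$ in the K3 case. This works over all the fields allowed in Theorem~\ref{thm:main}, whereas the descent in~\cite[Proposition~2.1]{VAV17} is stated for number fields.

Second, \cite[\S\S3--4]{VAV17} gives separate comparisons for Kummer surfaces, for coverings, for rational isogenies and for twisted isogenies. Here Lemma~\ref{lem:transfer} suffices, because we allow the loss of a factor $2d$.

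Third, \cite[\S5]{VAV17} and~\cite{VAV20} determine the group of Galois-equivariant endomorphisms of $E_n$, using normal forms for abelian subgroups of $\GL_2(\Z/\ell^s\Z)$ and the notion of a liftable abelian subgroup. We replace this by Lemma~\ref{lem:matrices}. Its first half is the classical cyclic vector argument (compare~\cite[Lemma~5.4]{VAV17}). Its second half gets the square that appears in~\cite{VAV20} from the identity $[g,mw]=[mg,w]$.

\subsubsection{Borrowed ideas}
The configuration of $24$ curves in \S\ref{ss:K3} is the classical double Kummer pencil~\cite{SI77}. The cup product argument in \S\ref{ss:square} is due to Skorobogatov and Zarhin~\cite[\S3]{SZ12}, and we reprove the case that we need. Lemma~\ref{lem:transfer} adapts the restriction--corestriction arguments of Ieronymou, Skorobogatov and Zarhin~\cite[\S1]{ISZ11}. In the CM setting, Balestrieri, Johnson and Newton also compare Brauer groups along an isogeny, and they split the abelian surface by trivializing the Galois action on its endomorphisms~\cite{BJN}. Lemma~\ref{lem:algebraic} and its proof follow~\cite[Lemma~6.4]{VAV17}.

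\subsubsection{The bounds themselves}
Theorem~\ref{thm:main} does not assert that any of the three statements holds. Over number fields they follow from Coleman's conjecture, by Orr, Skorobogatov and Zarhin~\cite{OSZ21}. They also follow from a uniform bound on the adelic index of non-CM elliptic curves, which Turcas deduces from the Bombieri--Lang conjecture~\cite[Corollary~1.6]{Tur26}. We do not revisit the arguments with modular curves that give the unconditional $\ell$-primary bounds of~\cite{VAV17}.

\subsection{Outline}
The surfaces are classified in \S\ref{sec:classification}. In \S\ref{sec:Brauer} we describe their Brauer groups by endomorphisms of $E_n$. The lemma on matrices and the proof of Theorem~\ref{thm:comparison} are in \S\ref{sec:matrices}, and Theorem~\ref{thm:main} is deduced in \S\ref{sec:equivalence}.

\subsection{Background and notation}
All fields have characteristic $0$, and $\Gamma_k:=\Gal(\ov k/k)$. Surfaces are smooth, projective and geometrically integral. For an abelian group $G$, the subgroups $G_n$ and $G_{\mathrm{odd}}$ consist of the elements killed by $n$ and the elements of odd order. The largest odd divisor of $n$ is $n_{\mathrm{odd}}$. Discriminants of lattices are taken in absolute value. We use the following textbook facts.

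\subsubsection{Brauer groups}
See~\cite[Chapters~3--6]{CTS21}. For a surface $S/k$, the group $\Br S$ is torsion and is unchanged by blowing up points. The quotient $\Br_1S/\Br_0S$ embeds in $\HH^1(\Gamma_k,\Pic\ov S)$. We regard
\[
\Brtr S:=\Br S/\Br_1S
\]
as a subgroup of $(\Br\ov S)^{\Gamma_k}$, so that $\Brtr S\subseteq\Brtr S_L$ for a finite extension $L/k$. A finite flat morphism $f$ of degree $c$ has a corestriction $f_*$ on Brauer groups, which commutes with extension of the ground field and satisfies $f_*f^*=c$.

The Kummer sequence identifies $(\Br\ov S)_n$ with the quotient of $\HH^2(\ov S,\mu_n)$ by the divisor classes. If $\ov S$ is abelian or K3, of Picard rank $\rho$, then $\Br\ov S\cong(\Q/\Z)^{b_2-\rho}$. In both of our families this group is $(\Q/\Z)^3$.

\subsubsection{Products of elliptic curves}
For elliptic curves $E,E'$ over $k$ there is a $\Gamma_k$-equivariant orthogonal decomposition
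\begin{equation}\label{eq:NSproduct}
\NS(\ov E\times\ov{E'})=U\oplus\Hom(\ov E,\ov{E'}).
\end{equation}
The hyperbolic plane $U$ is spanned by the two factors. A homomorphism $\phi$ corresponds to the projection of its graph to $U^\perp$, and has square $-2\deg\phi$. If $E$ is non-CM and $C$ is a $k$-rational cyclic subgroup of order $d$, then the quotient map generates $\Hom(\ov E,\ov{E/C})$. The two factors and the graph of this map then form a basis, which shows that $E\times E/C\in\scrA_d^1\subseteq\scrA_d^2$.

\subsubsection{K3 and Kummer surfaces}\label{sss:K3}
Birational K3 surfaces over $k$ are isomorphic. For a K3 surface $X$ over an algebraically closed field, $\Pic X=\NS X$ is an even lattice, in particular torsion-free, and the following hold~\cite[Chapters~2 and~8]{Huy16}.
\begin{enumerate}
\item[(a)] An integral curve has square at least $-2$. It is called a $(-2)$-curve if equality holds. If $D^2\geq-2$, then $D$ or $-D$ is effective.
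\item[(b)] A class of positive square can be made nef by a product of reflections and $\pm1$, hence by an isometry of $\NS X$.
\item[(c)] The linear system of a primitive nef class of square $0$ is a pencil without base points.
\end{enumerate}

For an abelian surface $A/k$, let $\sigma\colon\widetilde A\to A$ be the blow-up of $A_2$, and let $\pi\colon\widetilde A\to\Kum A$ be the quotient by $\pm1$. The morphism $\pi$ is finite and flat of degree $2$. The map $\pi_*\sigma^*$ doubles intersection numbers, so it embeds $\NS\ov A$ equivariantly in $\NS(\Kum\ov A)$. Over $\CC$ it is a bijection between the transcendental lattices~\cite[\S3.2.5]{Huy16}. Put $\rho=\rank\NS\ov A$. By unimodularity of $\HH^2$ and the Lefschetz principle,
\begin{equation}\label{eq:NSKummer}
\rank\NS(\Kum\ov A)=16+\rho,\qquad\disc\NS(\Kum\ov A)=2^{6-\rho}\disc\NS\ov A.
\end{equation}
Thus $\Lambda_d$ has rank $19$ and discriminant $16d$. It does not depend on $(E,C)$: over $\CC$ these pairs form one family $(\CC/(\Z+\Z\tau),\langle1/d\rangle)$ over the upper half-plane, and $\Lambda_d$ is the saturation in $\HH^2$ of $19$ classes that are constant in this family.

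\section{Classification of the surfaces over a bounded extension}\label{sec:classification}

Put $M:=\#\GL_{19}(\F_3)$. In this section we prove the following.

\begin{theorem}\label{thm:classification}
Let $S/k$ belong to $\scrA_d^2$ or to $\scrK_d$. There are an extension $L/k$ of degree at most $M$, a non-CM elliptic curve $E/L$, and an $L$-rational cyclic subgroup $C\subset E$ of order $d$, such that $S_L$ is isomorphic to $E\times E/C$ or to $\Kum(E\times E/C)$, respectively.
\end{theorem}

In \S\ref{ss:abelian} and \S\ref{ss:K3} we assume that $\Gamma_k$ acts trivially on $\NS\ov S$. The general case is reduced to this one in \S\ref{ss:proofclass}.

\subsection{Abelian surfaces}\label{ss:abelian}

\begin{lemma}\label{lem:isogeny}
Let $E,E'$ be elliptic curves over $k$. Suppose that $\NS(\ov E\times\ov{E'})$ has rank $3$, discriminant $2d$, and trivial Galois action. Then $E$ is non-CM, and $E'\cong E/C$ for a $k$-rational cyclic subgroup $C$ of order $d$.
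\end{lemma}

\begin{proof}
By~\eqref{eq:NSproduct}, $\Hom(\ov E,\ov{E'})=\Z\phi$, where $\phi$ has degree $d$ and is defined over $k$. This group has rank $1$, so $E$ is non-CM. The kernel of $\phi$ is cyclic, since otherwise it would contain $E_\ell$ for some prime $\ell$, and $\phi$ would be divisible by $\ell$.
\end{proof}

\begin{prop}\label{prop:abelian}
Let $A/k\in\scrA_d^1$ be an abelian surface such that $\Gamma_k$ acts trivially on $\NS\ov A$. Then $A\cong E\times E/C$, with $E$ and $C$ as in Lemma~\ref{lem:isogeny}.
\end{prop}

\begin{proof}
A class $D\in\NS\ov A$ gives a homomorphism $\lambda_D\colon A\to A^\vee$, defined over $k$ because $D$ is Galois invariant. It is additive in $D$ and has degree $(D^2/2)^2$, where degree $0$ means that the kernel is infinite~\cite[\S\S8,~16]{Mum70}.

Choose classes $e,e'$ with $e^2=e'^2=0$ and $e\cdot e'=1$. The identity components $E$ and $E'$ of $\ker\lambda_e$ and $\ker\lambda_{e'}$ have positive dimension. Their intersection lies in $\ker\lambda_{e+e'}$, which is trivial because $(e+e')^2=2$. Hence addition $E\times E'\to A$ is injective. For dimension reasons it is an isomorphism, and $E,E'$ are elliptic curves. Now apply Lemma~\ref{lem:isogeny}.
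\end{proof}

\subsection{K3 surfaces}\label{ss:K3}

\begin{prop}\label{prop:K3}
Let $X/k\in\scrK_d$ be such that $\Gamma_k$ acts trivially on $\NS\ov X$. Then $X\cong\Kum(E\times E/C)$, with $E$ and $C$ as in Lemma~\ref{lem:isogeny}.
\end{prop}

We first recall why the lattice determines the configuration of rational curves.

\begin{lemma}\label{lem:isometry}
Let $X_0$ and $X_1$ be K3 surfaces over $\ov k$ with isometric N\'eron--Severi lattices. Then some isometry $\NS X_0\to\NS X_1$ preserves nef classes and classes of $(-2)$-curves.
\end{lemma}

\begin{proof}
We use (a) and (b) of \S\ref{sss:K3}. Let $h_0$ be ample on $X_0$. By (a), it is orthogonal to no class of square $-2$. By (b), some isometry takes $h_0$ to a nef class $h_1$. An integral curve orthogonal to $h_1$ would have square $-2$ by the Hodge index theorem, so $h_1$ is positive on every curve. By (a), the monoid of effective classes on $X_i$ is therefore generated by the classes $D$ with $D^2\geq-2$ and $D\cdot h_i>0$. So the isometry preserves effective classes, and hence nef classes. Finally, a $(-2)$-curve is the only effective divisor in its class, so the classes of $(-2)$-curves are exactly the indecomposable effective classes of square $-2$.
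\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K3}]
Choose $X_0=\Kum(E_0\times E_0')$ over $\ov k$ with $\NS X_0\cong\Lambda_d$. Let $P_i$ and $Q_j$, for $0\leq i,j\leq3$, be the $2$-torsion points of $E_0$ and $E_0'$. The curves $\{P_i\}\times E_0'$, the curves $E_0\times\{Q_j\}$ and the points $(P_i,Q_j)$ give $24$ distinct $(-2)$-curves $R_i$, $R_j'$ and $R_{ij}$ on $X_0$. The divisors
\[
D_i:=2R_i+\sum_jR_{ij}\qquad\text{and}\qquad D_j':=2R_j'+\sum_iR_{ij}
\]
are fibers of the maps from $X_0$ to the lines $E_0/\{\pm1\}$ and $E_0'/\{\pm1\}$. So the $D_i$ are linearly equivalent, nef and of square $0$, and likewise the $D_j'$. Their classes are primitive because $D_0\cdot R_0'=D_0'\cdot R_0=1$. Also $D_0\cdot D_0'=2$.

By Lemma~\ref{lem:isometry}, $\ov X$ contains $24$ curves with the same properties, and we give them the same names. Each is the only effective divisor in its Galois-invariant class, so it is defined over $k$. By Hilbert's Theorem~90, $\Pic X$ embeds in $\Pic\ov X$. Hence the linear equivalences hold over $k$, and $\Pic X$ is torsion-free.

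By \S\ref{sss:K3}(c), the spaces $\HH^0(X,\OO(D_0))$ and $\HH^0(X,\OO(D_0'))$ have bases $\{1,x\}$ and $\{1,y\}$, and $(x,y)\colon X\to\PP^1\times\PP^1$ is a morphism of degree $D_0\cdot D_0'=2$. For $1\leq i,j\leq3$ we have
\[
D_i-D_0=\dv(x-a_i),\qquad D_j'-D_0'=\dv(y-b_j),
\]
with $a_1,a_2,a_3\in k$ distinct and $b_1,b_2,b_3\in k$ distinct. Put $f(x)=\prod_i(x-a_i)$ and $g(y)=\prod_j(y-b_j)$. Then
\[
\dv\bigl(f(x)g(y)\bigr)=2Z,\qquad Z:=\sum_iR_i+\sum_jR_j'+\sum_{i,j}R_{ij}-2D_0-2D_0',
\]
where the indices in $Z$ run from $0$ to $3$. Since $\Pic X$ is torsion-free, $Z=\dv z$ for some $z\in k(X)$. After multiplying $f$ by a constant in $k^\times$, we obtain
\[
z^2=f(x)g(y).
\]
The right side is not a square in $k(x,y)$, and $[k(X):k(x,y)]=2$, so $k(X)=k(x,y,z)$.

Let $E$ and $E'$ be the elliptic curves $u^2=f(x)$ and $v^2=g(y)$. The function field of $\Kum(E\times E')$ is $k(x,y,uv)\cong k(X)$, so $X\cong\Kum(E\times E')$. By~\eqref{eq:NSKummer}, the lattice $\NS(\ov E\times\ov{E'})$ has rank $3$ and discriminant $2d$. It embeds equivariantly in $\NS\ov X$, so Lemma~\ref{lem:isogeny} applies.
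\end{proof}

\subsection{Proof of Theorem~\ref{thm:classification}}\label{ss:proofclass}
The group $\Gamma_k$ acts on $\NS\ov S\cong\Z^\rho$ through a finite group. By Minkowski's lemma, a finite subgroup of $\GL_\rho(\Z)$ embeds in $\GL_\rho(\F_3)$. So the action becomes trivial over an extension of degree at most $\#\GL_\rho(\F_3)$. If $S\in\scrK_d$, we conclude by Proposition~\ref{prop:K3}.

If $S\in\scrA_d^2$ is a torsor under $A$, its class comes from $\HH^1(k,A_2)$, so $S$ has a point of degree at most $16$. Proposition~\ref{prop:abelian} then applies over an extension of degree at most $16\cdot\#\GL_3(\F_3)\leq M$.\qed

\section{Brauer groups in terms of endomorphisms of $E_n$}\label{sec:Brauer}

Let $E$, $C$ and $S$ be as in Theorem~\ref{thm:comparison}. Write $P(E_n)$ for the quotient of $\End(E_n)$ by the scalars, with $\Gamma_k$ acting by conjugation. We prove two propositions.

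\begin{prop}\label{prop:transfer}
There are homomorphisms
\[
\alpha\colon\Brtr S\to\Brtr(E\times E)\qquad\text{and}\qquad\beta\colon\Brtr(E\times E)\to\Brtr S
\]
such that $\alpha\beta$ and $\beta\alpha$ are both multiplication by $2d$.
\end{prop}

\begin{prop}[{cf.~\cite[Proposition~3.3]{SZ12}}]\label{prop:square}
The group $(\Brtr(E\times E))_n$ is isomorphic to a subgroup of $P(E_n)^{\Gamma_k}$ that contains the class of every $\Gamma_k$-equivariant endomorphism of $E_n$.
\end{prop}

\subsection{Reduction to $E\times E$}

\begin{lemma}\label{lem:transfer}
Let $f\colon V\to W$ be a finite flat morphism of degree $c$ between surfaces over $k$ whose geometric Brauer groups are isomorphic to $(\Q/\Z)^3$. Then $f^*$ and $f_*$ induce maps between $\Brtr W$ and $\Brtr V$, and both composites are multiplication by $c$.
\end{lemma}

\begin{proof}
The maps $f^*$ and $f_*$ commute with base change to $\ov k$, so they respect the subgroups $\Brtr$. On the $\ell$-primary parts of the geometric Brauer groups they are given by $3\times3$ matrices over $\Z_\ell$ with $f_*f^*=c$. Thus $c^{-1}f_*$ is the inverse of $f^*$ over $\Q_\ell$, and $f^*f_*=c$ as well.
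\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Put $A=E\times E/C$, and apply Lemma~\ref{lem:transfer} to the isogeny $E\times E\to A$ of degree $d$. If $S=A$, multiply one of the two resulting maps by $2$. If $S=\Kum A$, compose them with the maps given by the lemma for $\pi\colon\widetilde A\to S$, using $\Brtr\widetilde A=\Brtr A$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:square}}\label{ss:square}
Let $t\in\HH^1(E,E_n)$ be the class of the torsor $[n]\colon E\to E$, and let $t_1,t_2$ be its two pullbacks to $E\times E$. Pushing out $t$ identifies $\Hom(E_n,\Z/n\Z)$ with $\HH^1(\ov E,\Z/n\Z)$. The K\"unneth formula~\cite[Corollary~VI.8.13]{Mil80} therefore gives a decomposition of Galois modules
\[
\HH^2(\ov E\times\ov E,\mu_n)=(\Z/n\Z)^2\oplus\Hom(E_n\otimes E_n,\mu_n).
\]
The first summand is spanned by the classes of the two factors. A pairing $b$ in the second summand corresponds to $b_*(t_1\cup t_2)$. If $b$ is Galois equivariant, this formula defines a class in $\HH^2(E\times E,\mu_n)$, and hence a Brauer class over $k$.

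Since $E$ is non-CM, $\NS(\ov E\times\ov E)$ is generated by the two factors and the diagonal. Trivialize $\mu_n$ over $\ov k$, and choose a basis $\xi,\eta$ of $\HH^1(\ov E,\Z/n\Z)$ such that $\xi\cup\eta$ is the class of the origin. The diagonal is the pullback of the origin under subtraction, so its class is $(\xi_1-\xi_2)\cup(\eta_1-\eta_2)$. Its component in the second summand is $\eta\otimes\xi-\xi\otimes\eta$, which generates the alternating pairings. Hence $(\Br(\ov E\times\ov E))_n$ is the module of all pairings modulo the alternating ones.

Let $e_n$ be the Weil pairing. Every pairing has the form $e_n(u(\cdot),\cdot)$ for a unique $u\in\End(E_n)$. This correspondence is Galois equivariant, and it matches alternating pairings with scalars. So $(\Br(\ov E\times\ov E))_n\cong P(E_n)$ as Galois modules. Classes that come from $k$ are invariant, and we saw that every equivariant $u$ gives such a class.\qed

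\section{Equivariant endomorphisms and abelian division fields}\label{sec:matrices}

\subsection{Subgroups of $\GL_2(\Z/n\Z)$}

\begin{lemma}\label{lem:matrices}
Let $V$ be a free $\Z/n\Z$-module of rank $2$, and let $P\cong(\Z/n\Z)^3$ be the quotient of $\End V$ by the scalars. Let $G$ be a subgroup of $\Aut V$, acting on $P$ by conjugation.
\begin{enumerate}
\item If $P^G$ has an element of order $n$, then the image of $G$ in $\Aut(2V)$ is abelian.
\item If $G$ is abelian and $m$ kills the image of $\End_GV$ in $P$, then $n$ divides $m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u\in\End V$ represent the given element. For $g\in G$ we have $gug^{-1}=u+a_g$ with $a_g$ a scalar. Taking traces gives $2a_g=0$, so $G$ commutes with $u$ on $2V$.

For each prime $\ell\mid n$, the map $u$ is not scalar on $V/\ell V$, since otherwise $n/\ell$ would kill its class. So some nonzero vector of $V/\ell V$ is not an eigenvector. By the Chinese remainder theorem, there is a $v\in V$ such that $v,uv$ is a basis of $V$. Thus $2V$ is a cyclic $\Z[u]$-module, and $G$ acts on it by $\Z[u]$-linear maps. These commute, because a cyclic module over a commutative ring has a commutative endomorphism ring.

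(2) Each $g\in G$ lies in $\End_GV$, so $mg$ is a scalar. For any $w\in\End V$ we then have
\[
g(mw)-(mw)g=(mg)w-w(mg)=0.
\]
Hence $mw\in\End_GV$, and so $m^2w$ is a scalar. Thus $m^2$ kills $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}
Take $V=E_n$ and $G=\Gal(k(E_n)/k)$ in part (2) below, and similarly at level $n_1$ in part (1). Let $\alpha$ and $\beta$ be as in Proposition~\ref{prop:transfer}.

(1) Let $s\in\Brtr S$ have order $n$, and let $n_1$ be the order of $\alpha(s)$. Then $n_1\mid n$, and $n\mid2dn_1$ because $\beta\alpha=2d$. By Proposition~\ref{prop:square}, $P(E_{n_1})^{\Gamma_k}$ has an element of order $n_1$. By Lemma~\ref{lem:matrices}(1), $\Gamma_k$ acts through an abelian group on $2E_{n_1}=E_{n'}$, where $n'=n_1/\gcd(2,n_1)$. Finally $n\leq2dn_1\leq4dn'$.

(2) Since $\alpha\beta=2d$ and $m$ kills $(\Brtr S)_n$, the integer $2dm$ kills $(\Brtr(E\times E))_n$. By Proposition~\ref{prop:square}, it kills the image of $\End_G(E_n)$ in $P(E_n)$. Lemma~\ref{lem:matrices}(2) gives $n\mid(2dm)^2$.\qed

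\section{Equivalence of the three bounds}\label{sec:equivalence}

It remains to bound the algebraic classes on a K3 surface and to combine the results above.

\subsection{Algebraic Brauer classes}

\begin{lemma}\label{lem:algebraic}
If $X/k\in\scrK_d$, then $\#(\Br_1X/\Br_0X)\leq M^{19}$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Pic\ov X\cong\Z^{19}$, and let $G$ be the image of $\Gamma_k$ in $\Aut\Lambda$. Its order $q$ is at most $M$, as in \S\ref{ss:proofclass}. A profinite group has no nonzero continuous homomorphism to $\Lambda$, so inflation--restriction gives $\HH^1(\Gamma_k,\Lambda)=\HH^1(G,\Lambda)$. This group is killed by $q$, so it is a quotient of $(\Lambda/q\Lambda)^G$ and has order at most $q^{19}$. It contains $\Br_1X/\Br_0X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Taking odd parts is exact on torsion abelian groups. By Lemma~\ref{lem:algebraic}, we may therefore replace $\Br X/\Br_0X$ by $\Brtr X$ in \textbf{(K3)}. Let $\mathscr F$ be either $\scrK_d$ or $\scrA_d^2$. We must show that \textbf{(EC)} is equivalent to the following statement.
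\begin{enumerate}
\item[$(*)$] For each $r\geq1$ there is a constant $b(r,d)$ such that $\#(\Brtr S)_{\mathrm{odd}}\leq b(r,d)$ whenever $[k:F]\leq r$ and $S/k\in\mathscr F$.
\end{enumerate}

\smallskip
\textbf{(EC)} $\Rightarrow(*)$: Let $[k:F]\leq r$ and $S/k\in\mathscr F$, and choose $L$, $E$ and $C$ by Theorem~\ref{thm:classification}. Suppose that $\Brtr S\subseteq\Brtr S_L$ has an element of odd order $n$. By Theorem~\ref{thm:comparison}(1), $L(E_{n'})/L$ is abelian for some odd $n'$ with $n\leq4dn'$. Since $[L:F]\leq Mr$, we get $n\leq4dB''(Mr,d)$.

In an abelian group whose elements have bounded order, the exponent is the order of some element. So $(\Brtr S)_{\mathrm{odd}}$ is a subgroup of $(\Q/\Z)^3$ of exponent at most $4dB''(Mr,d)$, and we may take
\[
b(r,d)=\bigl(4d\,B''(Mr,d)\bigr)^3.
\]

\smallskip
$(*)\Rightarrow$ \textbf{(EC)}: Let $[k:F]\leq r$, and let $E/k$ be non-CM with a $k$-rational cyclic subgroup $C$ of order $d$. Let $S$ be whichever of $E\times E/C$ and $\Kum(E\times E/C)$ lies in $\mathscr F$, and put $m=\#(\Brtr S)_{\mathrm{odd}}\leq b(r,d)$. If $k(E_n)/k$ is abelian, then so is $k(E_{n_{\mathrm{odd}}})/k$. Theorem~\ref{thm:comparison}(2), applied at level $n_{\mathrm{odd}}$, gives $n_{\mathrm{odd}}\mid(2dm)^2$. So we may take
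\[
B''(r,d)=\bigl(2d\,b(r,d)\bigr)^2.\tag*{\qed}
\]

\begin{remarks}\label{rmk:variants}\hfill
\begin{enumerate}
\item[(i)] The proof is unchanged if the odd primes are replaced by any set of primes. In particular, the equivalence holds for the full groups and all levels $n$, over any $F$. For number fields this is part of~\cite[Theorem~6.1]{VAV17}, where the prime $2$ is handled by gonality bounds for modular curves.
\item[(ii)] The family $\scrA_d^2$ may be replaced by $\scrA_d^N$ for any fixed $N$. One replaces $16$ by $N^4$ in \S\ref{ss:proofclass} and enlarges $M$ accordingly.
\item[(iii)] Whether the three statements hold does not depend on $d$. An elliptic curve acquires a point of order $d$ over an extension of degree at most $d^2$, and an abelian division field remains abelian after base change. So \textbf{(EC)} for $d$ implies \textbf{(EC)} for $1$, and the converse is trivial.
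\end{enumerate}
\end{remarks}

\end{document}
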